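# Real Space Renormalization Group at the Yang–Lee Edge of Aperiodic Ising Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decimate aperiodic Ising chains in an imaginary field and study the fraction $\mathcal N(\varepsilon)$ of Lee–Yang zeros within $\varepsilon$ of the edge. Periodic chains have $\mathcal N\asymp\varepsilon^{1/2}$. For the Fibonacci chain the flow reaches a two-cycle, and the exponent varies with temperature. For general substitutions we prove a relevance criterion of Harris–Luck type. In particular, the square-root law fails at every temperature for every non-uniform chain generated by an invertible Pisot substitution. For the Tribonacci chain the exponent is zero, and we determine the two laws that replace the power law.

## 1 Introduction

In zero field, the renormalization flow of an Ising chain has few places to go. Singh and Singh [1] extended Nauenberg's decimation [2] to the alternate and Fibonacci chains, and found only the fixed points $K=0$ and $K=\infty$. In an imaginary field, however, a chain has a critical point at every temperature. This is the Yang–Lee edge, where the zeros of the partition function begin [3]. For a uniform chain the density of zeros diverges there with exponent $\sigma=-1/2$, that is, $\mathcal N(\varepsilon)\asymp\varepsilon^{1+\sigma}=\varepsilon^{1/2}$.

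The Fibonacci chain in a real field was renormalized in [4]. The gap structure of its zeros was found in [5]. The Cantor structure and gap labels of the zeros were then studied rigorously [6–8]. For the Fibonacci Schrödinger operator, a two-cycle of the trace map [9] is known to describe the band edge [10], and rigorous scaling results are in [11]. Tribonacci tight-binding chains have been treated perturbatively [12], and anomalous edges are known on fractal lattices [13]. We know of no earlier determination of the edge law for the Tribonacci chain, and of no rigorous criterion for general substitutions.

Luck's scaling argument [14] suggests what to expect. Let $\lambda$ be the leading eigenvalue of the substitution matrix, and $\mu$ the modulus of another eigenvalue. Over a length $\lambda^n$ the mean coupling fluctuates by $(\mu/\lambda)^n$, while the zeros at the edge are spaced by $\lambda^{-2n}$. The threshold should therefore be $\lambda\mu=1$. Thus even bounded fluctuations, which Luck's criterion finds irrelevant at the Onsager transition, should matter here. This argument is heuristic and limited to weak modulation. The present work proves the following.

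- For the Fibonacci chain, $\mathcal N\asymp\varepsilon^\gamma$ with an exact $\gamma(T)<1/2$ (Theorem 1). The two-cycle and its multiplier are those of [10]. We prove that the Ising edge always flows to this cycle.
- Suppose $\lambda\mu>1$ for all eigenvalues, and assume a mild connectivity condition. Then the square-root law fails at any strength of modulation. For invertible substitutions it fails at every temperature, by a power independent of the couplings (Theorem 2). For the others it fails at all but countably many temperatures (Theorem 3).
- If $\lambda\mu<1$ for all subleading eigenvalues, weak modulation preserves the square-root law (Theorem 4).
- For every non-uniform Tribonacci chain, $\sigma=-1$. Either $\mathcal N\asymp(\ln\frac1\varepsilon)^{-\beta}$ with an explicit universal $\beta$, or $\ln(1/\mathcal N)\asymp(\ln\frac1\varepsilon)^{1/2}$. Both cases occur (Theorem 5).

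Sec. 2 sets up the decimation. Sec. 3 treats the Fibonacci chain, Sec. 4 general substitutions and Sec. 5 the Tribonacci chain. Sec. 6 concludes. Throughout, $\varphi$ is the golden ratio, $C$ is a large constant that may change from line to line, and $f\asymp g$ means $g/C\le f\le Cg$.

## 2 One Dimensional Ising Model

Let $K_n=J_n/k_BT>0$ and
$$Z_N(h)=\sum_{S_n=\pm1}\exp\Big(\sum_{n=1}^{N-1}K_nS_nS_{n+1}+h\sum_{n=1}^NS_n\Big).$$
Put $\zeta_n=\tanh K_n=e^{-2\alpha_n}$, $h=i\theta$ and $E=\cos\theta$. Let $u_N=Z_N(h)/Z_N(0)$, and let $i\tilde u_N$ be the same ratio with $S_N$ inserted in the numerator. Using $e^{KSS'}=\cosh K\,(1+\zeta SS')$ we get
$$(u_{n+1},\tilde u_{n+1})=\sqrt{\zeta_n}\,(u_n,\tilde u_n)\begin{pmatrix}e^{\alpha_n}&0\\0&e^{-\alpha_n}\end{pmatrix}\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.\tag{1}$$
Since $u_{n-1}=u_n\cos\theta+\tilde u_n\sin\theta$, this becomes
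$$u_{n+1}=E(1+\zeta_n)u_n-\zeta_nu_{n-1},\qquad u_0=1,\quad u_1=E.\tag{2}$$
Equivalently,
$$(u_{n+1},u_n)=\sqrt{\zeta_n}\,(u_n,u_{n-1})P_n,\qquad P_n=\zeta_n^{-1/2}\begin{pmatrix}E(1+\zeta_n)&1\\-\zeta_n&0\end{pmatrix}.$$
For $0<\theta<\pi$, the $P_n$ are simultaneously conjugate to the unimodular matrices in (1).

### 2.1 Matrix method for generation

A substitution $\xi$ replaces each of $k\ge2$ letters by a word. Let $M_{ab}$ count the letters $b$ in $\xi(a)$. We assume that $\xi$ is primitive, so that some power of $M$ is positive. Let $\lambda$ be the Perron eigenvalue of $M$. Let $\mu_+$ and $\mu_-$ be the largest and smallest moduli of the other eigenvalues.

We call $\xi$ *Pisot* if $0<\mu_-\le\mu_+<1$, and *invertible* if it is an automorphism of the free group on the letters. A word is *legal* if it occurs in some $\xi^n(a)$.

Take a two-sided sequence $(w_n)$ all of whose subwords are legal, and let $K_n=K_{w_n}$. We draw the letter $w_n$ as the interval $[n-1,n]$. The line is then tiled by nested *blocks*. A block of level $n$ and type $a$ carries the word $\xi^n(a)$ and has length $\asymp\lambda^n$. For a fixed legal word $V$, the word $\xi^n(V)$ has disjoint occurrences with density at least $\lambda^{-n}/C$.

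### 2.2 The edge

Define $\kappa_n=\kappa_{n-1}/\zeta_n>0$. In the variable $\sqrt{\kappa_{n-1}+\kappa_n}\,u_n$, the recursion (2) is the eigenvalue equation of the Jacobi matrix $H$ with zero diagonal and
$$H_{n,n+1}=\Big[\frac{\zeta_{n+1}}{(1+\zeta_n)(1+\zeta_{n+1})}\Big]^{1/2}.$$
The zeros of $Z_N$ in the variable $E$ are the eigenvalues of a truncation of $H$, with one entry changed.

We use standard facts about Jacobi matrices [15]. The zeros have a limiting distribution $\nu$, whose support is the spectrum of $H$. Let $E_0=\cos\theta_0$ be the top of the spectrum, and set
$$\mathcal N(\varepsilon)=\nu([E_0-\varepsilon,E_0])>0.$$
The edge $E_0$ is continuous in the couplings. It satisfies
$$\tfrac12\sqrt{\zeta_{\max}}\le E_0\le\frac{2\sqrt{\zeta_{\max}}}{1+\zeta_{\max}}<1.\tag{3}$$
The lower bound comes from an entry of $H$, and the upper bound from the positive supersolution $\zeta_{\max}^{n/2}$. In particular $E_0-\cos\theta\asymp\theta-\theta_0$ near the edge.

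At $E=E_0$ the recursion has a positive solution on $\mathbb Z$, which we now call $u$. The ratios $z_n=u_n/u_{n-1}$ obey
$$z_{n+1}=E(1+\zeta_n)-\zeta_n/z_n,\qquad\text{so}\qquad \zeta_{\min}/2\le z_n\le2.\tag{4}$$
If $z_{n+1}\ge1$, then $z_n\ge2-1/z_n\ge z_{n+1}+2(1-E_0)$, and iteration contradicts (4). So $u$ is decreasing, and it remains a supersolution when the $\zeta_n$ are lowered. Hence $\theta_0$ is nondecreasing in $T$.

Define resistances and masses by
$$r_n=\frac1{\kappa_{n-1}u_{n-1}u_n},\qquad m_n=(\kappa_{n-1}+\kappa_n)u_n^2.$$
By (4), $m_nr_n\asymp1$. For finitely supported $\psi_n=\sqrt{m_n}f_n$, summation by parts gives
$$\langle\psi,(E_0-H)\psi\rangle=\sum_n\frac{(f_n-f_{n-1})^2}{r_n},\qquad\|\psi\|^2=\sum_nm_nf_n^2.\tag{5}$$
If $r_n\asymp1$, comparison with the discrete Laplacian gives $\mathcal N\asymp\varepsilon^{1/2}$. This covers the uniform and alternate chains, for which $r_n$ is periodic.

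### 2.3 Decimation

For a word $W$, let $P_W$ be the ordered product of its transfer matrices, and put $x_W=\frac12\operatorname{tr}P_W$. Decimation replaces each $P_a$ by $P_{\xi(a)}$.

By Floquet theory [15], $x_W$ is a polynomial in $E$ with positive leading coefficient and real simple zeros. It reaches modulus at least 1 between consecutive zeros. Its largest zero $e_W$ lies above every eigenvalue of $H$ restricted to the interior of an occurrence of $W$.

**Lemma 1.** (i) If $e_{\xi^n(a)}<E_0-\varepsilon$ for all letters $a$, then $\mathcal N(\varepsilon)\le C\lambda^{-n}$.

(ii) If $aa$ is legal and $W=\xi^n(a)$, then $e_W<E_0$ and $\mathcal N(E_0-e_W)\ge\lambda^{-n}/C$.

*Proof.* (i) Deleting the endpoints of the level $n$ blocks leaves no eigenvalue above $\max_a e_{\xi^n(a)}$. The deleted sites have density $O(\lambda^{-n})$, so interlacing gives the bound.

(ii) At $E=e_W$ we have $P_W^2=-1$. Hence $e_W$ is an eigenvalue of $H$ restricted to the interior of $WW$, and (5) gives $e_W<E_0$. Disjoint occurrences of $WW$ supply decoupled test vectors with density at least $\lambda^{-n}/C$. ∎

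## 3 Fibonacci Chain Ising Model

Here $\xi:a\mapsto ab,\ b\mapsto a$, and $\lambda=\varphi$. The half traces $x_n=x_{\xi^n(a)}$ obey the trace map [9]
$$x_{n+1}=2x_nx_{n-1}-x_{n-2},\tag{6}$$
with $x_0=E\cosh\alpha_a$, $x_{-1}=E\cosh\alpha_b$ and $x_{-2}=\cosh(\alpha_a-\alpha_b)$. At $E_0$ its invariant equals
$$I=x_{n+1}^2+x_n^2+x_{n-1}^2-2x_{n+1}x_nx_{n-1}-1=\sin^2\theta_0\,\sinh^2(\alpha_a-\alpha_b).\tag{7}$$

### 3.1 Flow at the edge

By Lemma 1(ii), every $x_n$ is positive on $[E_0,\infty)$. There (6) gives $0<x_{n+2}<(4x_n^2-1)x_{n-1}$, so $x_n>1/2$ for $n\ge0$.

The orbit at $E_0$ is bounded, by the usual escape argument [16]. The conditions $x_n>1$, $x_{n+1}>1$, $x_{n-1}<x_nx_{n+1}$ are open in $E$, and they pass from $n$ to $n+1$. If they held at $E_0$, Lemma 1(i) would give $\mathcal N(\varepsilon)=0$ for some $\varepsilon>0$. So $x_n,x_{n+1}>1$ forces $x_{n-1}>x_n$, and by induction $x_0\ge\dots\ge x_n$. If this happens infinitely often, the orbit is bounded. Otherwise $x_n>1$ eventually implies $x_{n\pm1}\le1$, and (7) bounds $x_n$.

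Put $\Delta_n=x_{n+1}-x_{n-1}$. Then (6) gives
$$\Delta_{n+1}+\Delta_{n-1}=(2x_n+1)\Delta_n.\tag{8}$$
Since $2x_n+1>2$, the sequence $|\Delta_n|$ is convex. It is also bounded, so it is nonincreasing, and (8) yields $|\Delta_{n-1}|\ge2x_n|\Delta_n|$. Moreover $4x_nx_{n-1}=2(x_{n+1}+x_{n-2})>2$ for $n\geq2$. Hence $|\Delta_n|\le|\Delta_{n-2}|/2$.

The orbit therefore converges exponentially to a two-cycle $(p,q)$. By (6) and (7),
$$p+q=2pq,\qquad 8pq=3+\sqrt{25+16I}.$$
The two-step linearization at the cycle has the eigenvalue 1, along the curve of two-cycles. By (8), its other eigenvalues $\Lambda>1$ and $\Lambda^{-1}$ satisfy
$$\Lambda+\Lambda^{-1}=(2p+1)(2q+1)-2=2+\sqrt{25+16I}.\tag{9}$$

### 3.2 The exponent

Let $\varepsilon_1<\varepsilon_2<\cdots$ be the distances from $E_0$ to the zeros of $x_n$, and write $\delta_n=\varepsilon_1$. At $E_0$ we have $x_n'/x_n=1/\delta_n+t$, where $t=\sum_{j\ge2}1/\varepsilon_j$. For some $\varepsilon\in(\varepsilon_1,\varepsilon_2)$ we have $|x_n(E_0-\varepsilon)|\ge1$, and so
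$$\frac1C\le\prod_j\Big|1-\frac{\varepsilon}{\varepsilon_j}\Big|\le\frac{\varepsilon}{\delta_n}e^{-\varepsilon t}\le\frac1{\delta_nt}.$$
Thus $x_n'\asymp1/\delta_n$.

The vectors $(x_{n+1}',x_n',x_{n-1}')$ obey a linear recursion. Its two-step matrices are invertible and converge exponentially to a matrix with eigenvalues $\Lambda,1,\Lambda^{-1}$. By the discrete Levinson theorem [17], there is a basis of solutions whose norms are comparable to the powers of these eigenvalues. So our solution is either bounded or of size $\asymp\Lambda^{n/2}$. Lemma 1(i) excludes the first case.

Hence $\min(\delta_{n-1},\delta_n,\delta_{n+1})\asymp\Lambda^{-n/2}$, and Lemma 1 gives
$$\mathcal N(\Lambda^{-n/2}/C)\le C\varphi^{-n},\qquad\mathcal N(C\Lambda^{-n/2})\ge\varphi^{-n}/C.$$

Finally, let $J_a\ne J_b$. As $T$ grows, $|\alpha_a-\alpha_b|$ increases strictly from $0$ to $\frac12|\ln(J_a/J_b)|$. By Sec. 2.2, $\theta_0$ is nondecreasing and tends to $\pi/2$. We have proved the following.

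**Theorem 1.** For the Fibonacci chain,
$$\mathcal N(\varepsilon)\asymp\varepsilon^\gamma,\qquad\gamma=\frac{2\ln\varphi}{\ln\Lambda},$$
with $\Lambda$ given by (7) and (9). If $J_a\ne J_b$, then $\gamma$ decreases strictly with $T$, from $1/2$ to its value at $I=(J_a-J_b)^2/4J_aJ_b$.

## 4 Substitution Chain Ising Model

With more letters the trace map has no such simple description. We instead measure the flow by the unevenness of the resistances $r_n$.

Form a graph with vertices $\mathrm{start}(a)$ and $\mathrm{end}(a)$, and join $\mathrm{end}(a)$ to $\mathrm{start}(b)$ when $ab$ is legal. We call $\xi$ *connected* if this graph is connected. For two letters this excludes only the alternate chain. That chain must be excluded: the rule $a\mapsto aba$, $b\mapsto bab$ of [1] has $\lambda\mu_-=3$ but obeys the square-root law.

Connectedness is automatic if no eigenvalue of $M$ is zero or a root of unity, and so it holds in the Pisot case. To see this, note that $\xi$ induces a map $F$ of the components. For a function $g$ on the components, put $\partial g(a)=g(\mathrm{end}(a))-g(\mathrm{start}(a))$. Then $M\,\partial g=\partial(g\circ F)$, and $\partial g\ne0$ unless $g$ is constant. Since the iterates of $F$ are eventually periodic, two or more components would produce such an eigenvalue.

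In Secs. 4.1–4.4, $\xi$ is connected. We replace it by a power for which every $\xi(a)$ contains all legal two-letter words.

### 4.1 Entropy of the resistances

Let $Y_n-Y_{n-1}=r_n$. For an interval $B=[p,q]$ put
$$R(B)=Y_q-Y_p,\qquad D(B)=\ln\frac{R(B)}{|B|}-\frac1{|B|}\sum_{p<n\le q}\ln r_n\ \ge0.$$
Let $D_n$ be the infimum of $D$ over the level $n$ blocks. The next lemma is a variant of the classical estimate of an eigenvalue by mass times resistance [18].

**Lemma 2.** $\mathcal N(C\lambda^{-2n}e^{-D_n})\ge\lambda^{-n}/C$.

*Proof.* We claim that some level $n$ block $B$ has both neighbours of resistance at least $R(B)/2$. Otherwise there is a half-line of consecutive blocks $B^0,B^1,\dots$ with $R(B^{j+1})<R(B^j)/2$.

Let $f$ be finitely supported in this half-line, and let $\mathcal E_j$ be the contribution of $B^j$ to the first sum in (5). On $B^j$ we have
$$|f|\le\sqrt{R(B^j)}\sum_{i\ge j}2^{-(i-j)/2}\sqrt{\mathcal E_i}.$$
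By (4), the mass of $B^j$ times $R(B^j)$ is at most a constant $C_n$. Young's inequality then gives $\|\psi\|^2\le C_n'\sum_j\mathcal E_j$. Every legal word occurs in the half-line, so $H\le E_0-1/C_n'$. This contradiction proves the claim.

Now take $f=1$ on $B$, falling to zero linearly in $Y$ across each neighbour. Its energy is at most $4/R(B)$. By the inequality of arithmetic and geometric means,
$$\|\psi\|^2\ge\frac1C\sum_{B}\frac1{r_j}\ge\frac{|B|^2e^{D(B)}}{C\,R(B)}.$$
The Rayleigh quotient is thus at most $C\lambda^{-2n}e^{-D_n}$. Copies of $\psi$ can be placed on disjoint occurrences of the same three-block word, and these have density at least $\lambda^{-n}/C$. ∎

We next split $D$ over scales, as is familiar for dyadic weights [19]. Divide a level $m+1$ block $B$ into its level $m-1$ blocks. Let $\ell_i$ and $\pi_i$ be their fractions of its length and of its resistance. Put
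$$\Gamma(B)=\sum_i\ell_i\ln(\ell_i/\pi_i)\ge0,\qquad\eta(B)=\Gamma(B)+\sqrt{\Gamma(B)}.$$

Choose a unit interval uniformly in a level $n$ block. Let $B_0\subset B_1\subset\dots\subset B_n$ be the blocks containing it, which we call a *path*. The mean $\Phi_m$ of $\ln(R(B_m)/|B_m|)$ is nondecreasing in $m$. The mean of $\Gamma(B_m)$ is $\Phi_m-\Phi_{m-2}$, and $D(B_n)=\Phi_n-\Phi_0$. Hence
$$\Big\langle\sum_{m=2}^n\Gamma(B_m)\Big\rangle\le2D(B_n).\tag{10}$$

### 4.2 Decimation method

In this subsection and the next, $C$ depends only on $\xi$, while $C_K$ may also depend on the couplings.

The sequence $Y_nu_n$ is a second solution at $E_0$. Therefore
$$F_n=\sqrt{\kappa_n}\begin{pmatrix}Y_{n+1}u_{n+1}&Y_nu_n\\u_{n+1}&u_n\end{pmatrix}$$
has determinant 1 and satisfies $F_n=F_{n-1}P_n$.

Let $B$ be a level $m+1$ block with $m\geq1$, and let $o\in B$ be an endpoint of a level $m$ block. Writing $R=R(B)$, define
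$$A=R^{-1/2}\begin{pmatrix}1&-Y_o\\0&R\end{pmatrix},\qquad G_a=(AF_o)P_{\xi^m(a)}(AF_o)^{-1},\qquad U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
The matrices $U(t)$ describe the edge of a uniform chain. The following lemma shows that $\Gamma$ controls the distance from them.

**Lemma 3.** $\big\|G_a-U(|\xi^m(a)|/|B|)\big\|\le e^{C\eta(B)}-1$.

*Proof.* The second column of $AF_n$ is a positive multiple of $(\hat Y_n,1)^T$, where $\hat Y_n=(Y_n-Y_o)/R$. Mark the endpoints of the level $m-1$ blocks in $B$. The marked values $\hat Y_n$ lie in $[-1,1]$. Since $\ell_i\ge1/C$, they are separated by at least $e^{-C\Gamma}/C$. By Pinsker's inequality they differ from $(n-o)/|B|$ by at most $\sqrt{2\Gamma}$.

For level $m$ endpoints $p,p'$ in $B$, put $Q(p',p)=AF_{p'}F_p^{-1}A^{-1}$. Suppose that two level $m$ blocks in $B$ of the same type start at $p$ and $p'$, or end there. Then $Q(p',p)AF_{p+j}=AF_{p'+j}$ across these blocks. As a Möbius map, $Q$ thus sends three marked values to three marked values.

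Three points determine $Q$ up to sign, and the positivity of the columns fixes the sign. It follows that $\|Q\|\le Ce^{C\Gamma}$, and that $Q=U((p'-p)/|B|)+O(\sqrt\Gamma)$ for small $\Gamma$.

The block $B$ contains all legal pairs of types. By connectedness, any two endpoints are linked by boundedly many such steps, so both estimates hold for all $p,p'$. Finally, if $[p,q]\subset B$ is a block of type $a$, then $G_a=Q(o,p)Q(q,o)$. ∎

Fix a path, let $o_m$ be the left end of $B_m$, and put $\eta_m=\eta(B_{m+1})$. Define a vector $v_m$ by
$$v_m(a)=\big(F_{o_m}P_{\xi^m(a)}F_{o_m}^{-1}\big)_{21}.$$
It vanishes exactly when the second row of $F_{o_m}$ is a common left eigenvector of the level $m$ matrices.

Apply Lemma 3 with $B=B_{m+1}$ and $o=o_m$. Then $Rv_m(a)=(G_a)_{21}$. Likewise $Rv_{m+1}(a)=(G'_a)_{21}$, where $G_a'=G_V^{-1}G_{\xi(a)}G_V$ and $V$ lists the types of the level $m$ blocks between $o_{m+1}$ and $o_m$.

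We have $(XX')_{21}=X_{21}X'_{11}+X_{22}X'_{21}$ and $(X^{-1})_{21}=-X_{21}$. So the lower left entry of a word in the $G_b^{\pm1}$ is a linear combination of the $(G_b)_{21}$. The coefficients are polynomials in the entries, and on matrices $U(t)$ they reduce to the exponent sums of the word. Hence
$$v_{m+1}=\big(M+O(e^{C\eta_m}-1)\big)v_m.\tag{11}$$

Pinsker's inequality also gives $R(B_{m+1})/|B_{m+1}|\ge e^{-C\eta_m}R(B_m)/|B_m|$. Together with Lemma 3, this yields
$$R(B_1)\|v_m\|\le C\lambda^{-m}\exp\Big(C\sum_{j\le m}\eta_j\Big).\tag{12}$$

### 4.3 Invertible substitutions

Let $\xi$ be invertible, with $\lambda\mu_->1$, and let the couplings not all be equal. Each $G_a$ is now a word of bounded length in the $(G'_b)^{\pm1}$, with exponent sums given by $M^{-1}$. The argument for (11) gives
$$v_m=\big(M^{-1}+O(e^{C\eta_m}-1)\big)v_{m+1}.$$
Choose $\mu\in(1/\lambda,\mu_-)$ and a norm in which $\|M^{-1}\|\le1/\mu$. Iterating and using (12), we obtain
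$$R(B_1)\|v_1\|\le C(\lambda\mu)^{-n}\exp\Big(C\sum_{j<n}\eta_j\Big).\tag{13}$$

We now bound the left side from below. The vector $(1,0)$ is not a left eigenvector of any $P_a$, and $(z,1)$ is one only if $z^2-Ez=\zeta_a(Ez-1)$. For two different values of $\zeta_a$ this forces $E=\pm1$. So at $E_0$ the $P_a$ have no common left eigenvector. Neither do the $P_{\xi(a)}$, which generate the same group.

Let $\phi$ be the second row of $F_{o_1}$. Then $v_1(a)$ is the determinant with rows $\phi P_{\xi(a)}$ and $\phi$. By compactness of the unit circle, $\|v_1\|\ge|\phi|^2/C_K$. Also $|\phi|^2\ge2/r_{o_1+1}\ge2/R(B_1)$.

Thus (13) forces $\sum_{j<n}\eta_j\ge bn-C_K$ along every path, where $b>0$ depends only on $\xi$. Since $\sqrt\Gamma\le b/2+\Gamma/2b$, it follows from (10) that $D_n\ge b'n-C_K$, where $b'>0$ also depends only on $\xi$. Lemma 2 now gives $\mathcal N(\varepsilon)\ge\varepsilon^{\gamma'}/C_K$ with $\gamma'=\ln\lambda/(2\ln\lambda+b')<1/2$.

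For a Pisot substitution on $k\ge3$ letters, the inequality $|\det M|\ge1$ implies $\lambda\mu_->1$, so this argument applies.

An invertible substitution on two letters has $\lambda\mu_-=1$, and here we use an invariant. By Nielsen's theorem, an automorphism sends the commutator of the generators to a conjugate of itself or of its inverse. Hence $-\det(G_aG_b-G_bG_a)=4I$ at every level, with $I$ given by the right side of (7). Since the $U(t)$ commute, Lemma 3 gives $\Gamma(B)\ge\min(I,1)/C$ for every block. We again apply (10) and Lemma 2.

**Theorem 2.** Let $\xi$ be primitive and invertible, and let the couplings not all be equal.

(i) If $\xi$ is connected and $\lambda\mu_->1$, then for all small $\varepsilon$,
$$\mathcal N(\varepsilon)\ge\varepsilon^{1/2-\delta}/C_K,$$
where $\delta>0$ depends only on $\xi$. This covers every invertible Pisot substitution on three or more letters.

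(ii) For two letters, the same bound holds with $\delta=\min(I,1)/C$.

### 4.4 Non-invertible substitutions

Now assume only $\lambda\mu_->1$. Fix $J_a$, not all equal, and a temperature at which $\mathcal N(\varepsilon)/\sqrt\varepsilon$ does not tend to infinity.

By Lemma 2, $D_n$ is bounded along a subsequence. By (10), there are arbitrarily long paths with $\sum\Gamma(B_m)\le C$. Translate them so that $B_0=[0,1]$, normalize $u_0=\kappa_0=1$, and pass to a limit using (4). We obtain a positive solution at $E_0$ and an infinite path with $\sum\Gamma(B_m)<\infty$. Lemma 3, (11) and (12) remain valid for it.

Since $\eta_m\to0$, (11) gives $\|v_{m+1}\|\ge\mu\|v_m\|$ for large $m$, in a suitable norm and with $\mu>1/\lambda$. On the other hand, (12) gives $\|v_m\|\le\lambda^{-m}e^{o(m)}$. So $v_m=0$ for some $m$.

The $P_{\xi^m(a)}$ then have a common left eigenvector $(z,1)$, with eigenvalues $e^{d_a}$. It generates a positive solution across each word $\xi^m(a)$. The level $m+j$ half traces are $\cosh(M^jd)_a$, and they are bounded by Lemma 3. Therefore $f\cdot d=0$, where $f$ is the positive left Perron vector of $M$.

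It remains to count the temperatures at which this can happen. Start (4) at $z>0$, and let $g_a$ be the ratio after crossing $\xi^m(a)$. Let $e^{d_a}$ be the second component of $(z,1)P_{\xi^m(a)}$. Define $\mathcal Z_m$ as the set of $(z,E,T)$ with $0<E\le1$ for which all the ratios are positive, $g_a=z$ for all $a$, and $f\cdot d=0$. From (4),
$$\partial_zg_a=e^{-2d_a},\qquad\partial_Eg_a>0,\qquad\partial_zd_a>0.$$

The value $E=1$ does not occur in $\mathcal Z_m$. Indeed, at $E=1$ the point $1$ is an attracting fixed point of every Möbius map $g_a$, and any other fixed point is repelling. All the $d_a$ would therefore have the same strict sign.

On $\mathcal Z_m$, some step of (4) has $z_{n+1}\ge z_n$. This gives $E\ge2\sqrt{\zeta_{\min}}/(1+\zeta_{\min})$, that is,
$$\sin\theta\le\omega:=e^{-2K_{\min}}.$$
Together with the bounds in (4), this makes $\mathcal Z_m$ compact over each compact interval of temperatures.

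At a given point of $\mathcal Z_m$, fix the weights $p_a=f_ad_a/(1-e^{-2d_a})>0$, with the value $f_a/2$ if $d_a=0$. They satisfy $\sum_ap_a(\partial_zg_a-1)=0$. The two equations
$$f\cdot d=0,\qquad\sum_ap_a(g_a-z)=0$$
thus have a nonsingular triangular Jacobian in $(z,E)$. So $\mathcal Z_m$ lies locally on an analytic curve parametrized by $T$. Either the point is isolated, or $\mathcal Z_m$ contains that curve.

The non-isolated points therefore project to an open and closed set of temperatures. Hence $\mathcal Z_m$ is countable unless it projects onto $(0,\infty)$.

To exclude the last possibility, let $T\to0$ along a sequence with $\theta/\omega\to\tau\in[0,1]$. Let $\chi$ be the indicator vector of the weakest couplings. In the form (1), the level $m$ matrices are
$$1+\omega\left[(M^m\chi)_a\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\tau(M^m\mathbf 1)_a\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right]+o(\omega).$$
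Along a subsequence their common real eigenvector converges to a common eigenvector of the brackets. The vectors $M^m\chi$ and $M^m\mathbf 1$ are linearly independent, so $\tau=0$. But then $f\cdot d=\pm\omega\lambda^mf\cdot\chi+o(\omega)\ne0$, a contradiction. Taking the union over $m$, we obtain the following.

**Theorem 3.** Let $\xi$ be primitive and connected, with $\lambda\mu_->1$, and let the $J_a$ not all be equal. Then $\mathcal N(\varepsilon)/\sqrt\varepsilon\to\infty$ at all but countably many temperatures.

For two letters the eigenvalue condition reads $|\det M|\ge2$. The period-doubling chain is an example.

### 4.5 Irrelevant substitutions

Suppose $\lambda\mu_+<1$. The product of the nonzero eigenvalues of $M$ is a nonzero integer, so $\mu_+=0$. After passing to a power, $M_{ab}=\lambda\ell_af_b$ with $f\cdot\ell=f\cdot\mathbf1=1$.

Consider $k$-tuples $(G_a)$ in $SL_2(\mathbb R)$, normalized by a diagonal conjugation so that $\sum_af_a(G_a)_{12}=1$. Let $\mathbb D$ replace $G_a$ by $G_{\xi(a)}$ and then normalize. It has the fixed point $G_a^*=U(\ell_a)$.

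In the entries $21$, $11$ and $12$, the linearization at $G^*$ is block triangular, with diagonal blocks $\lambda M$, $M$ and $0$. Its only nonzero eigenvalues are $\lambda^2$ and $\lambda$. So $G^*$ has a smooth local stable manifold of codimension two. The normalized tuples $(e^{\ell_aX})_a$, with $X$ traceless, form an invariant surface transverse to it. Indeed, on this surface $\mathbb D$ multiplies $(X_{21},X_{11})$ by $(\lambda^2,\lambda)$ to first order.

Start from the normalization of
$$G_a=LP_aL^{-1},\qquad L=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
For uniform couplings and $(E,z)=(2\sqrt\zeta/(1+\zeta),\sqrt\zeta)$ we have $\mathbb D(G)=G^*$. Varying $(E,z)$ changes the trace and the entry $11$ independently, so $\mathbb D(G)$ sweeps out the transverse surface. By the implicit function theorem, all nearby couplings admit $(E,z)$ for which $\mathbb D(G)$ lies on the stable manifold. Then $\|\mathbb D^m(G)-G^*\|\le\rho2^{-m}$ for $m\ge1$, with $\rho$ as small as we wish.

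Any prefix of $\xi^n(a)$ is a product of blocks of decreasing level, with boundedly many at each level. Apply these in turn to the row vector $(0,1)$, and follow the ratio $t$ of its two components in the current normalization. A level $m$ block changes $t$ by $O(t^2+\rho2^{-m})$ and multiplies the second component by $1+O(|t|+\rho2^{-m})$. Passing to the next lower level reduces $|t|$. By induction $t=O(\rho2^{-m})$ at level $m$. Hence $(z,1)P_W=(z,1)+O(\rho)$ for every prefix $W$.

Every word $\xi^n(a)$ thus carries a positive solution at $E$ with $r_j\asymp m_j\asymp1$, uniformly in $n$. The identity (5) holds on these words with $E$ in place of $E_0$, and compares $E-H$ with the Dirichlet Laplacian. So $E=E_0$, and the square-root law holds.

**Theorem 4.** If $\xi$ is primitive and $\lambda\mu_+<1$, then $\mathcal N(\varepsilon)\asymp\varepsilon^{1/2}$ for all couplings sufficiently close to any given uniform coupling.

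The Thue–Morse chain is an example.

## 5 Tribonacci Chain Ising Model

Here $\xi:a\mapsto ab,\ b\mapsto ac,\ c\mapsto a$, and $\lambda^3=\lambda^2+\lambda+1$. This substitution is invertible and Pisot, so Theorem 2 applies, but the flow can be followed much further. We assume that the three couplings are not all equal.

### 5.1 Decimation method

Let $V_0,V_1,V_2$ be the matrices $\begin{pmatrix}0&e^{\alpha}\\e^{-\alpha}&0\end{pmatrix}$ with $\alpha=\alpha_a,\alpha_b,\alpha_c$, and let
$$V_3=\begin{pmatrix}-\sin\theta&\cos\theta\\\cos\theta&\sin\theta\end{pmatrix}.$$
These matrices are traceless and square to 1. The transfer matrices in (1) are $V_0V_3$, $V_1V_3$ and $V_2V_3$. Put $\langle V,V'\rangle=\frac12\operatorname{tr}VV'$, and define
$$V_{n+4}=V_{n+3}V_nV_{n+3}=2\langle V_n,V_{n+3}\rangle V_{n+3}-V_n.\tag{14}$$

The level $n$ matrices of $a,b,c$ are simultaneously conjugate to $V_nV_{n+3}$, $V_{n+1}V_{n+3}$ and $V_{n+2}V_{n+3}$. This follows by induction, since conjugation by $a$ turns $(ab,ac,a)$ into $(ba,ca,a)$.

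Write $x_n=x_{\xi^n(a)}$ and $y_n=x_{\xi^n(b)}$. The Gram matrix of $V_n,\dots,V_{n+3}$ is
$$\begin{pmatrix}1&x_{n-3}&y_{n-1}&x_n\\x_{n-3}&1&x_{n-2}&y_n\\y_{n-1}&x_{n-2}&1&x_{n-1}\\x_n&y_n&x_{n-1}&1\end{pmatrix}.\tag{15}$$
For $n=0$ this defines the initial values:
$$(x_0,y_0,x_{-1})=E\,(\cosh\alpha_a,\cosh\alpha_b,\cosh\alpha_c),$$
$$x_{-2}=\cosh(\alpha_b-\alpha_c),\quad x_{-3}=\cosh(\alpha_a-\alpha_b),\quad y_{-1}=\cosh(\alpha_a-\alpha_c).$$
From (14) we get, for $n\ge0$,
$$x_{n+1}+x_{n-3}=2x_ny_n,\qquad y_{n+1}+y_{n-1}=2x_nx_{n-1}.\tag{16}$$

The word $aa$ is legal, so $x_n>0$ on $[E_0,\infty)$ by Lemma 1(ii). There (16) gives $y_n>0$, and then $0<y_{n+2}<(4x_n^2-1)y_n$. Hence $x_n>1/2$ for $n\ge0$. The level $n$ half traces have all their zeros below $E_0$, so they increase on $[E_0,\infty)$.

**Lemma 4.** At $E_0$ we have $\min(x_n,y_n,x_{n-1})\le1$ for all $n\ge0$.

*Proof.* Suppose that the three numbers $g_i=\langle V_i,V_{n+3}\rangle$, $n\le i\le n+2$, exceed 1 at $E_0$. Then they do so on $[E_0,1]$. The form $\langle\,,\rangle$ has signature $(2,1)$ on real traceless matrices, so $3\times3$ Gram determinants are nonpositive. For $i\ne j$ this says
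$$(\langle V_i,V_j\rangle-g_ig_j)^2\ge(g_i^2-1)(g_j^2-1)>0.$$

At $E=1$ the transfer matrices (1) are diagonal. There $g_i=\cosh A_i$ with $A_i>0$, and $\langle V_i,V_j\rangle=\cosh(A_i-A_j)<g_ig_j$. By continuity, the inequalities $g_i>1$ and $\langle V_i,V_j\rangle<g_ig_j$ hold at $E_0$ and on an interval just below it.

These inequalities pass to the next level. Indeed, (14) gives $\langle V_j,V_{n+4}\rangle>g_ng_j$ for $j=n+1,n+2$, and $\langle V_{n+3},V_{n+4}\rangle=g_n$. Lemma 1(i) now gives $\mathcal N(\varepsilon)=0$ for some $\varepsilon>0$, a contradiction. ∎

### 5.2 Flow to infinity

From now on $E=E_0$. Let $X_n$ be the largest entry of (15), and put $L_n=\ln(2X_n)$. By (16) and positivity, $L_n/2\le L_{n+1}\le2L_n$.

**Lemma 5.** $L_n\ge n/C$.

*Proof.* The form $[i,j,l]=\frac12\operatorname{tr}V_iV_jV_l$ is alternating and trilinear in the matrices. Put $s_n=[n,n+1,n+2]$. Its square is minus a Gram determinant, so $s_n^2\le CX_n^3$.

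Successive uses of (14) give $s_{n+2}=-[n,n+2,n+3]$, then $s_{n+3}=[n,n+1,n+3]$, and then
$$s_{n+4}=2x_ns_{n+1}-s_n.\tag{17}$$
Initially $s_0=0$ and
$$(s_1,s_2,s_3)=-\sin\theta_0\,\big(\sinh(\alpha_b-\alpha_c),\ \sinh(\alpha_c-\alpha_a),\ \sinh(\alpha_a-\alpha_b)\big).$$

Call $n$ *alternating* if $s_ns_{n+1}\le0$ and $s_{n+1}s_{n+2}<0$. The triple above contains both signs, and $s_4=2x_0s_1$. So one of $n=0,1,2$ is alternating.

Let $n$ be alternating, and put $\Pi_n=|s_{n+1}s_{n+2}|$. By (17), $s_{n+4}$ and $s_{n+5}$ have the signs of $s_{n+1}$ and $s_{n+2}$ respectively, and
$$|s_{n+4}|\ge2x_n|s_{n+1}|,\qquad|s_{n+5}|=2x_{n+1}|s_{n+2}|+|s_{n+1}|.$$

*Case A: $s_{n+2}s_{n+3}\ge0$.* Then $n+3$ is alternating and $\Pi_{n+3}\ge4x_nx_{n+1}\Pi_n$. For $n\ge3$, (16) gives $4x_nx_{n+1}>2y_n>1/x_n$. Also $4x_nx_{n+1}>2x_n$. The factor therefore exceeds $\sqrt2$.

*Case B: $s_{n+2}s_{n+3}<0$.* Then $s_{n+6}$ has the sign of $s_{n+3}$, the index $n+4$ is alternating, and
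$$\Pi_{n+4}\ge(|s_{n+1}|+|s_{n+2}|)(|s_{n+2}|+|s_{n+3}|)\ge\Pi_n.$$
If $|s_{n+3}|\ge|s_{n+1}|$, then $\Pi_{n+4}\ge4\Pi_n$. Otherwise $s_{n+7}=2x_{n+3}s_{n+4}-s_{n+3}$ has the sign of $s_{n+4}$, which is that of $s_{n+6}$. So $n+4$ falls under Case A.

Thus $\Pi_n$ grows exponentially along a sequence of indices with gaps at most 4. Since $L_{n+1}\asymp L_n$, the lemma follows. ∎

There are two ways of going to infinity. Say that the orbit is *trapped at* $n\ge0$ if the numbers $p=x_{n-1}$ and $q=x_n$ satisfy
$$p\ge2,\qquad q\ge4,\qquad y_{n+1}\ge pq,\qquad x_{n-2}\le pq/2.\tag{18}$$

In that case Lemma 4 gives $y_n\le1$ and $x_{n+1}\le1$. Using $x_{n+1}>1/2$ and $y_{n+1}\le2pq$ in (16), we find in turn
$$p':=x_{n+2}\in[pq/2,\,4pq],\qquad y_{n+2}\in[q-1,\,2q],$$
$$q':=x_{n+3}\in[p'q,\,4p'q],\qquad y_{n+4}\ge2p'q'-2q>p'q'.$$
So the orbit is trapped at $n+3$, with strict inequalities in (18). Moreover
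$$\begin{pmatrix}\ln p'\\\ln q'\end{pmatrix}=\begin{pmatrix}1&1\\1&2\end{pmatrix}\begin{pmatrix}\ln p\\\ln q\end{pmatrix}+O(1).$$
Under iteration $p$ and $q$ tend to infinity, and this matrix has leading eigenvalue $\varphi^2$. Hence a trapped orbit has $L_n\asymp\varphi^{2n/3}$.

Next suppose that $x_n\ge32X$ for some $n\ge3$, where $X=\max_{j<n}x_j\ge1$. We show that the orbit is trapped, using (16) at each step.

- If $x_{n-1}\ge2$, then $y_{n-1}\le x_n$. So $y_{n+1}\ge x_nx_{n-1}$, and the orbit is trapped at $n$.
- If $x_{n-1}<2$, then $y_{n-1}>8X$. So $x_{n-2}x_{n-3}>4X$, and both factors exceed 4. Then $y_{n-3}\le X$, so $y_{n-1}\ge x_{n-2}x_{n-3}$, and the orbit is trapped at $n-2$.

An orbit that is never trapped thus has $x_n\le C\,32^n$. By (16) and Lemma 5, it has $L_n\asymp n$.

### 5.3 The two edge laws

Put $\Sigma_n=L_0+\dots+L_n$. Then $\Sigma_n\asymp\varphi^{2n/3}$ for trapped orbits, and $\Sigma_n\asymp n^2$ for the others.

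The entries of (15) are half traces of the level $n$ matrices and of their quotients. Let $\xi^j$ be the power used in Sec. 4. Lemma 3 gives $L_{jm}\le C(1+\Gamma(B))$ for every level $m+1$ block $B$ of $\xi^j$. By (10) and Lemma 2, for large $n$,
$$\mathcal N(e^{-\Sigma_n/C})\ge\lambda^{-n}/C.\tag{19}$$

For the opposite bound, differentiate (16) in $E$. One step multiplies the largest modulus of the derivatives of the entries of (15) by at most $5X_n$. These derivatives are thus at most $e^{C\Sigma_n}$. For $n\ge1$ the three level $n$ half traces $x_W$ are at least $1/(4X_n)$, by (16). Therefore $E_0-e_W\ge x_W/x_W'\ge e^{-C\Sigma_n}$, and Lemma 1(i) gives
$$\mathcal N(e^{-C\Sigma_n})\le C\lambda^{-n}.\tag{20}$$

It remains to see that both kinds of orbit occur. By (3), $E_0$ stays away from zero when one coupling is held fixed.

- Fix $K_b$ and let $K_a=K_c\to0$. Then $x_{-1}=x_0\to\infty$, $y_1=2x_0^2-1$ and $x_{-2}=O(x_0)$. The orbit is trapped at $0$.
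- Fix $K_c$ and let $K_a=K_b\to0$. Then $x_0=y_0\to\infty$, $x_1=2x_0^2-1$, $y_2\ge x_0x_1$, and $x_{-1}$ is bounded. The orbit is trapped at $1$.

For an orbit trapped at $n$, the $x_j$ stay bounded exactly along $j\equiv n+1\pmod3$. So the couplings determine $n$ modulo 3. Strict trapping persists under small changes of the couplings. The trapped couplings therefore form three disjoint open sets, at least two of which are nonempty. The set of non-uniform couplings is an octant with a line removed, which is connected, so these sets cannot cover it.

Eliminating $n$ from (19) and (20), we reach the final result.

**Theorem 5.** For the Tribonacci chain with $K_a,K_b,K_c>0$ not all equal, exactly one of the following holds as $\varepsilon\to0$:
$$\text{(I)}\qquad\mathcal N(\varepsilon)\asymp\Big(\ln\frac1\varepsilon\Big)^{-\beta},\qquad\beta=\frac{3\ln\lambda}{2\ln\varphi}\approx1.90;$$
$$\text{(II)}\qquad\ln\frac1{\mathcal N(\varepsilon)}\asymp\Big(\ln\frac1\varepsilon\Big)^{1/2}.$$
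Law (I) holds on a nonempty open set of couplings, and law (II) holds on a nonempty set. In both cases $\ln\mathcal N(\varepsilon)/\ln\varepsilon\to0$.

## 6 Conclusion

In zero field, decimation sends all these chains to the same fixed point. At the Yang–Lee edge it separates them. The alternate chain keeps $\sigma=-1/2$, the Fibonacci chain has a continuously varying $\sigma$, and the Tribonacci chain has $\sigma=-1$ however weak the modulation.

The difference is visible in the magnetization. At $E=E_0+\varepsilon$ its modulus is $\sin\theta\int d\nu(E')/(E-E')$, which is at least $\sin\theta\,\mathcal N(\varepsilon)/2\varepsilon$. For the Tribonacci chain it therefore diverges as $\varepsilon^{-1+o(1)}$.

Some questions remain open. Apart from invertible two-letter substitutions, our criterion does not decide the case $\mu_-\le1/\lambda\le\mu_+$. We have also not proved that the Tribonacci couplings obeying law (II) have measure zero.
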